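# A short proof of the symmetry of compact singular minimal surfaces with planar boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** López proved that an embedded compact singular minimal surface with planar boundary inherits a vertical plane of symmetry from its boundary, provided this plane divides the boundary into two graphs. In particular, the surface is rotational if it spans a horizontal circle. We give a shorter proof, which consists of maximizing one continuous function on the compact set of chords parallel to a fixed direction. No enclosed solid is needed, so the result also holds for immersed surfaces.

## 1. Introduction

Fix a real number $\alpha\neq0$, put $\vec a=(0,0,1)$, and let $\mathbb R^3_+$ be the halfspace $z>0$. An immersion $\phi:M\to\mathbb R^3_+$ is a critical point of the energy $\int_M z^\alpha\,dM$ exactly when
$$2H=\alpha\,\frac{\langle N,\vec a\rangle}{z}.\tag{1}$$
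Here $N$ is a unit normal, and the mean curvature $H$ is defined by $\Delta\phi=2HN$. Solutions of (1) are known as *singular minimal surfaces* [5]. For $\alpha=1$ they model a sheet hanging under its own weight [4], and for $\alpha=-2$ they are the minimal surfaces of hyperbolic space.

Immersions will be smooth up to the boundary. We say that $M$ has boundary $\Gamma$ if $\phi$ maps $\partial M$ diffeomorphically onto $\Gamma$. Symmetries of $M$ are understood as symmetries of the set $\phi(M)$. We consider the following question.

> **Problem.** *When is a symmetry of $\Gamma$ also a symmetry of every compact singular minimal surface with boundary $\Gamma$?*

López answered it for embedded surfaces whose boundary lies in a non-vertical plane and is divided into two symmetric graphs by a vertical plane [8, Th. 5.2]. The main consequence is that an embedded surface spanning a horizontal circle is rotational [8, Cor. 5.3]; see also [9]. For $\alpha<0$, he removed embeddedness from this consequence by a separate argument with dilations [8, Prop. 5.6]. We reprove his theorem, without the embeddedness hypothesis, as Theorem 3.1. Corollary 3.2 then reads:

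> *For every $\alpha\ne0$, a compact immersed singular minimal surface spanning a horizontal circle is a surface of revolution.*

The proof in [8] follows Alexandrov's method [1]. The surface is closed up to bound a solid, and reflected caps are shown to start inside this solid. A plane is then moved to a critical position, the possible first contacts are examined, and analyticity makes the resulting symmetry global.

We take instead a chord perpendicular to the expected plane of symmetry whose midpoint is farthest from that plane. Such a chord exists by compactness. Hopf's maximum principle shows that the endpoints of these extremal chords form an open set, so they fill the surface. This dispenses with the solid, the starting and continuation of the moving plane, and analyticity.

The local comparison with a reflected sheet is still Alexandrov's idea. The use of midpoints comes from the *Alexandrov function* of Korevaar, Kusner and Solomon [7]. That function is defined for embedded surfaces from the first entry and exit of a line through the enclosed solid, and it is only semicontinuous. Schoen [10] showed that for minimal surfaces the moving plane method can do without embeddedness. Bi [3, Prop. 8.4] used Schoen's argument to bound the midpoints of all parallel chords of an embedded minimal surface. The contribution here is to work directly on the compact set of all chords, including those of length zero, and to obtain the one-sidedness required by the maximum principle from connectedness alone.

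Section 2 contains two preliminary facts, and Section 3 contains the proof. Section 4, which is not needed for Section 3, treats a weaker meaning of the word "graph". The other results of [8], on area, height, contact angles and non-existence, are not considered.

## 2. The tangency principle and the height function

Equation (1) does not depend on the sign of $N$, and it is preserved by reflections across vertical planes.

Suppose that a solution is the graph of a function $u$ over a domain in an arbitrary plane. In orthonormal coordinates adapted to that plane, (1) becomes
$$\sum_{i,j}\Big(\delta_{ij}-\frac{u_iu_j}{1+|Du|^2}\Big)u_{ij}=\alpha\,\frac{\langle(-Du,1),\vec a\rangle}{z},$$
where $z>0$ is an affine function of the base point and of $u$. By the mean value theorem, the difference $w$ of two solutions over the closure of a bounded domain $D$ satisfies a uniformly elliptic linear equation with bounded coefficients,
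$$\sum a_{ij}w_{ij}+\sum b_iw_i+cw=0.\tag{2}$$
We use Hopf's maximum principle [6, Lemma 3.4 and Th. 3.5] in the following form.

**(H)** *If $w\ge0$ solves (2) in $D$, then either $w\equiv0$, or $w>0$ in $D$ and $Dw\neq0$ at every zero of $w$ on $\partial D$ at which $D$ has an interior tangent disk.*

The sign of $c$ is irrelevant: since $w\geq 0$, replacing $c$ by $\min(c,0)$ makes $w$ a supersolution. Applying (H) to $\pm w$ gives:

**Proposition 2.1** (Tangency principle). *Let $w$ be the difference of two singular minimal graphs over a closed disk $B$ with center $o$. Let $B_0$ be either $B$ or a closed half of $B$. If $w$ does not change sign on $B_0$, $w(o)=0$ and $Dw(o)=0$, then $w\equiv0$ on $B_0$.*

The second fact is essentially [8, Prop. 5.1]. We prove it with the second derivative test.

**Proposition 2.2.** *Let $M$ be a compact singular minimal surface whose boundary is a simple closed curve in a non-vertical plane $\Pi$. Let $\vec v$ be the unit normal of $\Pi$ with $\alpha\langle\vec v,\vec a\rangle<0$, and let $h$ be the signed distance to $\Pi$ in the direction $\vec v$. Then $M$ is connected, $h>0$ on $\operatorname{int}(M)$, and $h|_M$ has no critical point on $\partial M$.*

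*Proof.* At a critical point of $h|_M$ we have $N=\pm\vec v$, and hence
$$\Delta h=2H\langle N,\vec v\rangle=\alpha\,\frac{\langle\vec v,\vec a\rangle}{z}<0 .$$
So $h$ has no interior local minimum. It follows that $h>0$ on $\operatorname{int}(M)$ and that every component of $M$ meets the connected set $\partial M$.

Suppose that $p\in\partial M$ is critical. Since $h=0$ on $\partial M$, the Hessian of $h$ at $p$ vanishes in the direction of $\partial M$. In the conormal direction it therefore equals $\Delta h(p)<0$. Then $h<0$ at some interior points near $p$, a contradiction. ∎

## 3. Surfaces with a symmetric planar boundary

In this section, a *graph* is the graph of a function that is differentiable in the interior of its interval of definition. The proof in [8] uses the word in this sense when it excludes orthogonal contact at points of $\Gamma$.

**Theorem 3.1.** *Let $\Gamma\subset\mathbb R^3_+$ be a simple closed curve in a non-vertical plane $\Pi$. Suppose that a vertical plane $P$ is a plane of symmetry of $\Gamma$ and divides it into two graphs over the line $\Pi\cap P$. Then every compact immersed singular minimal surface with boundary $\Gamma$ is symmetric about $P$.*

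*Proof.* Choose horizontal coordinates so that $P=\{x=0\}$. Put $e_1=(1,0,0)$, and let $R_t$ be the reflection across the plane $x=t$. Since $R_0$ preserves $\Gamma$, it preserves $\Pi$. As $\Pi\ne P$, the vector $e_1$ is parallel to $\Pi$. The hypothesis on $\Gamma$ gives:

- **(a)** two distinct points of $\Gamma$ on a line parallel to $e_1$ are exchanged by $R_0$;
- **(b)** $e_1$ is tangent to $\Gamma$ only at points of $P$.

Call $(p,q)\in M\times M$ a *chord* if either

- $p\ne q$ and $\phi(p)-\phi(q)\in\mathbb Re_1$, or
- $p=q$ and $e_1$ is tangent to $M$ at $p$.

Near a point where $e_1$ is not tangent, the map $(y,z):M\to\mathbb R^2$ is injective. Hence the chords form a closed, and so compact, subset of $M\times M$. On this set consider the continuous function
$$\mu(p,q)=\tfrac12\big(x(p)+x(q)\big).$$
A chord with $\mu(p,q)=t$ satisfies $\phi(p)=R_t\phi(q)$.

The two ends of a chord have the same height $h$. By Proposition 2.2, either both are interior points or both lie on $\partial M$. *On boundary chords, $\mu=0$.* If $p\ne q$, this is (a). If $p=q$, then $e_1$ lies in the kernel of $dh$ on $T_pM$. This kernel is the tangent line of $\Gamma$ by Proposition 2.2, so (b) applies.

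Interior chords exist: if $h$ is maximal at $p_0$, then $(p_0,p_0)$ is one. Consequently $|\mu|$ attains its maximum $m$ at an interior chord. Replacing $\phi$ by $R_0\circ\phi$ if necessary, we may assume that $\mu=m$ at that chord.

*Claim. Suppose that $\mu\le m$ on all interior chords, with equality at the interior chord $(p,q)$. Then every point near $p$ is an end of a chord with $\mu=m$.*

Take embedded disks $U\ni p$ and $V\ni q$ in $\operatorname{int}(M)$, disjoint if $p\neq q$ and equal if $p=q$. The surfaces $\phi(U)$ and $R_m\phi(V)$ pass through $o=\phi(p)$. Choose a plane $T$ through $o$ over which both are graphs near $o$. If $p=q$, take for $T$ their common tangent plane, which is parallel to $e_1$.

The surface $R_t\phi(V)$ is the translate of $R_m\phi(V)$ by $2(t-m)e_1$. So, over a small closed disk $B\subset T$ centered at $o$, pieces of $\phi(U)$ and $R_t\phi(V)$ are graphs of functions $u$ and $u_t$ for $m\le t<m+\epsilon$. Here $u_t$ depends continuously on $t$, and $u(o)=u_m(o)=0$. If $p=q$, then $u_m=u\circ R_m$. Put
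$$B_0=B\ \text{ if } p\ne q,\qquad B_0=B\cap\{x\le m\}\ \text{ if } p=q .$$

Suppose that $u(\xi)=u_t(\xi)$ for some $\xi\in B$ and $t>m$. Then $\phi(p')=R_t\phi(q')$ for some $p'\in U$ and $q'\in V$. If $p'\ne q'$, this gives an interior chord with $\mu=t>m$, which is impossible. Thus $p'=q'$. This forces $p=q$ and $x(\xi)=t$, so $\xi\notin B_0$.

We have shown that $u-u_t$ has no zero on the connected set $B_0\times(m,m+\epsilon)$, so it has a constant sign there. Letting $t\searrow m$, we find that $w=u-u_m$ does not change sign on $B_0$. Moreover $w(o)=0$ and $Dw(o)=0$. The latter holds because $o$ is an interior extremum of $w$ if $p\neq q$, and by the choice of $T$ if $p=q$. Proposition 2.1 gives $w=0$ on $B_0$. When $p=q$, the function $w$ is odd under $R_m$, so in both cases $w=0$ on $B$.

Hence each $p'$ near $p$ satisfies $\phi(p')=R_m\phi(q')$ for some $q'\in V$. If $p'\ne q'$, then $(p',q')$ is a chord with $\mu=m$. If $p'=q'$, then $p=q$, $x(p')=m$ and $u=u\circ R_m$. So $e_1$ is tangent at $p'$, and $(p',p')$ is a chord with $\mu=m$. The claim is proved.

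Let $A\subset M$ be the compact set of ends of chords with $\mu=m$. The set $A\cap\operatorname{int}(M)$ is non-empty, and it is open by the claim. Since $\operatorname{int}(M)$ is connected and dense in $M$, we obtain $A=M$. This means that $R_m$ preserves $\phi(M)$. Finally, $A$ contains boundary points, so $m=0$. ∎

A horizontal circle satisfies the hypothesis for every vertical plane through its center. The reflections across these planes generate all rotations about their common line, and we conclude:

**Corollary 3.2.** *A compact immersed singular minimal surface whose boundary is a horizontal circle is invariant under all rotations about the vertical line through the center of the circle.*

## 4. Boundary graphs of unbounded slope

One could also call an arc of the smooth curve $\Gamma$ a graph as soon as it projects injectively onto $\Pi\cap P$. Then (a) holds, but (b) may fail at an inflection point. The theorem remains true with this reading.

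We use the maximum principle for small domains [2, Prop. 1.1]: *if the diameter of $D$ is small enough, in terms of the ellipticity constant and the bounds on the coefficients of (2), then a solution that is non-negative on $\partial D$ is non-negative in $D$.*

**Proposition 4.1.** *Theorem 3.1 holds if the two arcs of $\Gamma$ are only assumed to project injectively onto $\Pi\cap P$.*

*Proof.* Let $m$ be the supremum of $|\mu|$ over the interior chords. As before, we may assume that it is also the supremum of $\mu$ over these chords.

Suppose first that $\mu=m$ at some interior chord. The claim did not use (b), so again $R_m$ preserves $\phi(M)$. It then preserves $\phi(M)\cap\Pi=\Gamma$. A compact set cannot have two distinct parallel planes of symmetry, so $m=0$ and we are done.

Suppose now that $\mu<m$ on all interior chords. Then $m>0$, and a sequence of interior chords converges to a boundary chord with $\mu=m$. By (a), the limit has the form $(p,p)$, with $x(p)=m$. We reach a contradiction by showing that there are no interior chords near $(p,p)$.

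Use orthonormal coordinates $(x,h,\eta)$, with the $\eta$-axis along $\Pi\cap P$. At $p$, the vector $e_1$ is tangent to $M$ and $dh\ne0$. Hence a neighborhood of $p$ in $M$ is a graph $\eta=u(x,h)$ over the rectangle $|x-m|\le2\delta$, $0\le h\le\delta$, where $2\delta<m$. By (a), $u(\cdot,0)$ is strictly monotone. After reversing $\eta$ if necessary, it is increasing.

For $|t-m|<\delta/2$, define on $Q_t=[t,m+\delta]\times[0,\delta]$ the functions
$$w_t(x,h)=u(x,h)-u(2t-x,h),\qquad \sigma_t(x,h)=\frac{w_t(x,h)}{2(x-t)},$$
with $\sigma_t(t,h)=u_x(t,h)$. The function $\sigma_t$ is continuous in $(t,x,h)$, and its zeros correspond exactly to the chords of this neighborhood with $\mu=t$. Each $w_t$ solves an equation (2) whose bounds are independent of $t$ and remain valid as $\delta$ decreases. We fix $\delta$ so small that the maximum principle for small domains holds on every $Q_t$.

The function $\sigma_m$ has no zeros with $h>0$, and it is positive for $h=0$, $x>m$. By connectedness, $\sigma_m>0$ on $Q_m\setminus\{(m,0)\}$. So, for $t$ close to $m$, we have $\sigma_t>0$ on the sides $h=\delta$ and $x=m+\delta$ of $Q_t$. On the side $h=0$ we have $w_t\ge0$ by monotonicity, and on the side $x=t$ we have $w_t=0$. Therefore $w_t\ge0$ on $Q_t$, and $w_t\not\equiv0$.

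By (H), $w_t>0$ in the interior of $Q_t$, and $\partial_xw_t=2u_x\neq0$ at the points $(t,h)$ with $0<h<\delta$. Thus, for all $t$ close to $m$, the function $\sigma_t$ has no zero with $0<h<\delta$. So there are no interior chords near $(p,p)$. ∎
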